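\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{theoremKR}{Theorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Ample generics and their consequences]{Ample generics and their consequences in isometry groups of Polish ultrametric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
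\subjclass[2020]{(primary) 54H11, (secondary) 03E15, 20B27, 20E22}

\begin{abstract}
We describe all open subgroups of the isometry group $\Iso(X)$ of a Polish ultrametric space $X$, and determine which of them have ample generics. In particular, $\Iso(X)$ has ample generics if and only if it has a comeager conjugacy class. We show that automatic continuity, the small index property, its strong form, and the existence of a non-meager conjugacy class are all equivalent to one finiteness condition on stabilizers of single balls.

We also characterize the spaces $X$ for which $\Iso(X)$ has a unique Polish group topology.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the group $\Iso(X)$ of all isometries of a Polish ultrametric space $X$, with the topology of pointwise convergence. We determine when it has ample generics, and when it has the properties that ample generics are used to prove.

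A Polish group $K$ has \emph{ample generics} if, for every $n\geq 1$, its action on $K^n$ by simultaneous conjugation has a comeager orbit. The notion goes back to Hodges, Hodkinson, Lascar and Shelah \cite{HHLS}. Kechris and Rosendal \cite{KR} showed that it yields automatic continuity, the small index property, and uniqueness of the Polish group topology. For these conclusions it is enough that an open subgroup has ample generics.

The groups $\Iso(X)$ were identified with certain generalized wreath products of symmetric groups by Camerlo, Marcone and Motto Ros \cite{CMM}. The closest results on their generic elements are due to Malicki. In \cite{Ma1} he characterized the countable rooted trees whose automorphism group has an open subgroup with ample generics, and proved that for trees this is equivalent to the small index property. In \cite[Theorem 5.12]{Ma2} he established a dichotomy for all Polish ultrametric spaces: either $\Iso(X)$ has a neighborhood basis at the identity formed by open subgroups with ample generics, or none of its open subgroups has a comeager conjugacy class. The two cases are separated by a condition on all finite families of balls. This dichotomy does not tell which open subgroups have ample generics. Its second case leaves room for non-meager conjugacy classes, and for all the consequences listed above.

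We strengthen both cases (Theorem \ref{th:main}). They are separated by a condition on single balls, which we call tameness. If $X$ is tame, then \emph{every} open subgroup of $\Iso(X)$ has an open subgroup of finite index with ample generics. Moreover, every subgroup of index less than $2^{\aleph_0}$ lies between the pointwise and the setwise stabilizer of a finite family of balls, which extends the theorem of Dixon, Neumann and Thomas \cite{DNT} on $S_\infty$. If $X$ is not tame, then every conjugacy class is meager, and both automatic continuity and the small index property fail. We then decide, for each open subgroup, whether it has a dense conjugacy class, a comeager one, or ample generics (Theorem \ref{th:which}). The last two properties turn out to be equivalent. The group $\Iso(X)$ itself has them if and only if it has the small index property and no subgroup of index two.

As applications, we find all $2$-Urysohn spaces whose isometry group has ample generics (Corollary \ref{co:Ur}), and all spaces whose isometry group has uncountable cofinality (Corollary \ref{co:cof}).

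Uniqueness of the Polish group topology is strictly weaker than tameness, and the last section characterizes it (Theorem \ref{th:unique}). The only possible obstruction comes from pairs of isometric rigid balls. To decide when it occurs, we determine which isometry groups have a subgroup of index two, open or not (Theorem \ref{th:two}). Related questions for profinite branch groups were studied by Le Ma\^itre and Wesolek \cite{LW}.

We reuse three ideas from \cite{Ma1,Ma2}: a weak Hrushovski property, which we quote, amalgamation by moving a finite set far from itself, and the signs of permutations of finite orbits. The sufficiency of our criterion for ample generics can be read off from the proofs in \cite{Ma2} when the subgroup is $\Iso(X)$, or the stabilizer of finitely many disjoint open balls. The argument below is shorter and covers all open subgroups. It does not use the dichotomy of \cite{Ma2}.

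\section{Terminology and basic facts}

Throughout, $X$ is a non-empty, complete, separable ultrametric space, $G=\Iso(X)$, and $\ZZ_2$ is the group of order two. Subgroups are not assumed to be closed, nor homomorphisms to be continuous. We write
\[ B(x,r)=\{y: d(x,y)<r\},\qquad \bar B(x,r)=\{y:d(x,y)\leq r\}, \]
and $S(x,r)=\bar B(x,r)\setminus B(x,r)$. A \emph{ball} is a set of one of the first two forms, with $0<r\leq\infty$. Unlike \cite{Ma2}, we admit closed balls. Any two balls are nested or disjoint. Distinct balls in one $G$-orbit are disjoint, so these orbits are countable. The intersection of a family of balls which all contain a fixed ball is a ball.

For a family $\cA$ of subsets of $X$, let $G_\cA$ be the group of isometries which map each member of $\cA$ onto itself, and let $G_A=G_{\{A\}}$. The groups $G_\cA$, for finite families $\cA$ of balls, are open and form a neighborhood basis at the identity.

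A \emph{module} (compare \cite{DLPS}) is a non-empty set $M\subseteq X$ such that each point outside $M$ is equidistant from all points of $M$. Singletons, balls and non-empty spheres are modules. A point outside a module $M$ is at distance at least $\diam M$ from it, so
\begin{equation}\label{eq:mod}
B(x,\diam M)\subseteq M \quad\text{for } x\in M.
\end{equation}
All distances between points of two disjoint modules are equal. Therefore, if the $M_i$ are pairwise disjoint modules and $g_i\in\Iso(M_i)$, the map $\prod_i g_i$ which is $g_i$ on $M_i$ and the identity elsewhere is an isometry of $X$. It is the limit of its finite subproducts. We thus regard $\Iso(M)$ and $\prod_i\Iso(M_i)$ as closed subgroups of $G$. If $g$ preserves a module $M$, we regard $g|_M$ as an element of $\Iso(M)\leq G$.

Balls $B(x,r)$ and $B(y,r)$ with $d(x,y)=r$ are \emph{siblings}. A union of mutual siblings is a module, and a ball which properly contains $C$ contains all siblings of $C$. If $f$ is an isometry of $C$ onto a sibling $C'$, we call $f\cup f^{-1}\in\Iso(C\cup C')$ a \emph{swap} with \emph{halves} $C$ and $C'$. In particular, if $g\in G$ and $r=d(x,gx)>0$, then the restriction of $g$ to $B(x,r)$ defines a swap taking $x$ to $gx$. By \eqref{eq:mod}, this swap is supported in every module containing $x$ and $gx$.

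Let $H\leq G$, $x\in X$ and $\rho=\diam(Hx)=\sup_{h\in H} d(x,hx)$. The \emph{component} of $H$ at $x$ is $\bigcup_{h\in H}B(hx,\rho)$ if $\rho>0$, and $\{x\}$ otherwise. By \eqref{eq:mod}, it is the smallest module containing $Hx$. We have $d(y,hy)=d(x,hx)$ whenever one of these numbers exceeds $d(x,y)$. It follows that the components partition $X$, and that each component $M$ is of exactly one of the following types.
\begin{enumerate}[i)]
\item \emph{Trivial type}: $M$ is a singleton.
\item \emph{Finite} or \emph{infinite type}: $\rho>0$ and the supremum is attained. Then $M$ is a union of finitely or infinitely many mutual siblings of radius $\rho$, at least two in number. We call them the \emph{cells} of $M$. They are permuted transitively by $H$.
\item \emph{Limit type}: the supremum is not attained. Then $M=B(x,\rho)$.
\end{enumerate}

We say that $H$ is \emph{full} if $H=\prod_M\Iso(M)$, where $M$ ranges over its components. If $\cA$ is any family of modules, then each member of $\cA$ is a union of components of $G_\cA$, so $G_\cA$ is full. In particular, $\Iso(Y)$ is full for every module $Y$. Its components inside $Y$ are called the \emph{components of} $Y$.

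Following \cite{Ma2}, we call $H$ \emph{extremal} if every ball is $H$-invariant or has an infinite $H$-orbit. If the orbit of a ball $B$ is finite and non-trivial, and $x\in B$, then $\rho=\max_h\dist(B,hB)$ and $B\subseteq B(x,\rho)$, so the component at $x$ is of finite type. Hence $H$ is extremal if and only if it has no component of finite type.

Let $\cF(H)$ be the family of all balls which have a finite $H$-orbit and are halves of swaps belonging to $H$. We say that $X$ is \emph{tame} if $\cF(G_B)$ is finite for every ball $B$.

We use standard facts on Polish groups from \cite{Ke}. In particular, an analytic subgroup of countable index is open, and a continuous surjective homomorphism is open. We also need the following results (\cite[Theorems 6.9, 6.12, 6.24, 6.25]{KR}).

\begin{theoremKR}
Let $H$ be an open subgroup of a Polish group $K$, and suppose that $H$ has ample generics. Then
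\begin{enumerate}[1)]
\item all homomorphisms from $K$ to separable topological groups are continuous (\emph{automatic continuity});
\item all subgroups of $K$ of index less than $2^{\aleph_0}$ are open (the \emph{small index property});
\item $K$ has a unique Polish group topology;
\item $H$ is not the union of a countable chain of non-open subgroups.
\end{enumerate}
\end{theoremKR}

\section{Open subgroups}

\begin{theorem}\label{th:open}
For every open subgroup $V\leq G$ there is a finite $V$-invariant family $\cA$ of balls such that $G_\cA\leq V$. In particular, $G_\cA$ has finite index in $V$, and $V=G_\cA$ if $V$ is extremal.
\end{theorem}

\begin{proof}
Fix a finite family $\cB$ of balls with $G_\cB\leq V$. Call a ball $D$ \emph{heavy} if $\Iso(D)\not\leq V$. The family of heavy balls is $V$-invariant, and every heavy ball contains a member of $\cB$. As $\cB$ is finite, every maximal chain of heavy balls consists of all heavy balls containing some fixed $B\in\cB$. So the intersections of the maximal chains form a finite $V$-invariant family $\cE$ of balls. Every heavy ball contains a member of $\cE$.

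Let $M$ be a non-trivial component of $G_\cE$. The members of $\cE$ are unions of components, so no ball properly contained in $M$ is heavy. If $M$ is of limit type, then the union of the groups $\Iso(D)$, for balls $D\subsetneq M$, is dense in $\Iso(M)$. Since $V$ is closed, $\Iso(M)\leq V$.

Otherwise, for cells $C,C'$ of $M$ put $C\sim C'$ if $\Iso(C\cup C')\leq V$. This relation is reflexive because cells are not heavy. It is transitive because, for distinct cells $C,C',C''$, conjugating a swap of $C,C'$ by a swap of $C',C''$ gives a swap of $C,C''$. If $N$ is the union of a $\sim$-class, then the elements supported in finitely many cells are dense in $\Iso(N)$, so $\Iso(N)\leq V$.

All cells of $M$ which contain no member of $\cB$ are equivalent. Thus only finitely many components have more than one class. Each of these has at most one infinite class, and finitely many cells in finite classes. Let $\cA$ consist of $\cE$ and these finitely many cells. The group $V$ permutes the components of $G_\cE$ and respects $\sim$, so $\cA$ is $V$-invariant. Finally, $G_\cA$ preserves every component of $G_\cE$ and every $\sim$-class, so $G_\cA\leq V$.
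\end{proof}

Suppose that $H=G_\cA$ for a finite family $\cA$ of balls, and that $\cF(H)$ is finite. We then put $H^0=H\cap G_{\cF(H)}$.

\begin{lemma}\label{le:zero}
The group $H^0$ is open, full, extremal, and of finite index in $H$. It is normalized by the normalizer of $H$.
\end{lemma}

\begin{proof}
Only extremality needs an argument. If $H^0$ had a component of finite type, its cells would be halves of swaps in $H^0$, and would have finite $H$-orbits. They would then belong to $\cF(H)$, and so be $H^0$-invariant, which is absurd.
\end{proof}

\begin{lemma}\label{le:one}
If $X$ is tame, then $\cF(G_\cA)$ is finite for every finite family $\cA$ of balls.
\end{lemma}

\begin{proof}
We may assume that $X\in\cA$. We show that each $C\in\cF(G_\cA)$ belongs to $\cF(G_A)$ for some $A\in\cA$. Note that $C$ contains no member of $\cA$. Let $D$ be the smallest ball which contains both $C$ and some $A\in\cA$. As $G_A$ preserves $D$, it suffices to show that the $\Iso(D)$-orbit of $C$ is finite.

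If no member of $\cA$ is properly contained in $D$, then $\Iso(D)\leq G_\cA$ and we are done. Otherwise, by minimality, such a member is disjoint from $C$, and $D=\bar B(x,r)$, where $x\in C$ and $r$ is the distance from $C$ to this member. By minimality again, $E=B(x,r)\supseteq C$ contains no member of $\cA$. So $G_\cA$ contains $\Iso(E)$, as well as the swaps of $E$ with all but finitely many of its isometric siblings. Since the $G_\cA$-orbit of $C$ is finite, so is its $\Iso(E)$-orbit, and $E$ has only finitely many isometric siblings. Hence the $\Iso(D)$-orbit of $C$ is finite.
\end{proof}

\begin{lemma}\label{le:sign}
Let $H\leq G$, and let $\cS\subseteq\cF(H)$ be infinite and $H$-invariant. Let $V\leq G$ be an open subgroup such that all members of $\cS$ have finite $V$-orbits. Then there are $C_k\in\cS$, $k\in\NN$, such that the signs $\varepsilon_k$ of the permutations induced on the orbits $VC_k$ define a continuous surjective homomorphism $(\varepsilon_k)_k\colon V\to\ZZ_2^\NN$.
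\end{lemma}

\begin{proof}
For $C\in\cS$, let $M(C)$ be the union of $C$ and its siblings in the orbit $HC$. There are infinitely many such sets. Any two distinct ones are disjoint, or else one of them lies in one of the siblings that form the other. By Ramsey's theorem, there is an infinite sequence of them which is pairwise disjoint or strictly monotone. In the monotone case, write each pair of consecutive terms as $M'\subseteq C\subseteq M(C)$, and apply to $M'$ a swap in $H$ with half $C$. The image is a set of the same form, and lies in $M(C)\setminus M'$. These images are pairwise disjoint.

In both cases we obtain swaps $t_k\in H$ with pairwise disjoint supports and halves $C_k\in\cS$. Then $t_k\to 1$. Passing to a subsequence, we may assume that all $t_k$ lie in $V$, and that $\varepsilon_j(t_k)=0$ for $j<k$. Also $\varepsilon_k(t_k)=1$, because $t_k$ acts on $VC_k$ as a transposition. So the image of the compact group $\prod_k\langle t_k\rangle\leq V$ is dense in $\ZZ_2^\NN$, and hence equal to it.
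\end{proof}

\section{Extending partial isometries}

For $H=G$, the next lemma is \cite[Lemma 4.1]{Ma2}, which comes from \cite{MS}.

\begin{lemma}\label{le:ext}
Let $H$ be full, let $Y\subseteq X$ be finite, and let $e\colon Y\to X$ be an isometric map with $e(y)\in Hy$ for all $y\in Y$. Then $e$ extends to an element of $H$.
\end{lemma}

\begin{proof}
By induction on $|Y|$, we may assume that $e$ moves just one point $y$. Write $e(y)=hy$ with $h\in H$, and let $r=d(y,hy)$. Every other $z\in Y$ satisfies $d(z,y)=d(z,hy)\geq r$. So the swap defined by $h$ on $B(y,r)$ extends $e$. It is supported in the component of $H$ at $y$, so it belongs to $H$.
\end{proof}

We quote Malicki's weak Hrushovski property.

\begin{lemma}[{\cite[Lemma 4.2]{Ma2}}]\label{le:Hr}
For every finite $Y\subseteq X$ there is a finite set $Z\supseteq Y$ with the following property. For every $g\in G$ there is $f\in G$ which agrees with $g$ on $Y\cap g^{-1}Y$ and satisfies $fZ=Z$.
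\end{lemma}

\begin{lemma}\label{le:am}
Let $H$ be full and extremal, and let $f_1,\dots,f_n\in G$ normalize $H$. Then the action of $H$ on $f_1H\times\dots\times f_nH$ by simultaneous conjugation is topologically transitive.
\end{lemma}

\begin{proof}
Let $a_i,b_i\in f_iH$, and let $Y\subseteq X$ be finite. We will find $h\in H$ and $c_i\in f_iH$ such that $c_i=a_i$ and $h^{-1}c_ih=b_i$ on $Y$. Put $Z=Y\cup\bigcup_i(a_iY\cup b_iY)$.

The normalizer $N$ of $H$ permutes the components of $H$. Let $M_1,\dots,M_m$ be the components in one $N$-orbit which meet $Z$. Choose $k_j\in N$ with $k_jM_1=M_j$, and let $Z'=\bigcup_jk_j^{-1}(Z\cap M_j)$. There is $u\in\Iso(M_1)$ such that $d(x,uy)$ takes the same value for all $x,y\in Z'$. For trivial type this is obvious. For infinite type, let $u$ take the cells which meet $Z'$ to cells which do not. For limit type, let $u$ move a point of $Z'$ by more than $\diam Z'$. Let $h$ act on $M_j$ as $k_juk_j^{-1}$. We do this for each $N$-orbit of components that meets $Z$, and let $h$ be the identity elsewhere. Then $h\in H$.

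For $x,y\in Z$, the number $d(x,hy)$ depends only on the $N$-orbit of the pair of components containing $x$ and $y$. Since $a_i$ and $b_i$ permute the components in the same way, we get
\[ d(a_ix,hb_iy)=d(x,hy)\quad\text{for }x,y\in Y. \]
Hence the map which is the identity on $Y$, and agrees with $a_i^{-1}hb_ih^{-1}\in H$ on $hY$, is well defined and isometric. By Lemma \ref{le:ext}, it extends to some $h_i\in H$. Put $c_i=a_ih_i$.
\end{proof}

\section{Main results}

\begin{lemma}\label{le:tame}
If $X$ is tame, then every extremal open subgroup $V\leq G$ has ample generics.
\end{lemma}

\begin{proof}
Fix $n$, and a neighborhood basis at the identity consisting of open subgroups $W_m$, $m\in\NN$. We first show that, for each $m$, the tuples in $G^n$ whose $W_m$-orbit is somewhere dense form a comeager set.

Let $U\subseteq G^n$ be open, and let $\bar g\in U$. Choose a finite set $Y$ and $\delta>0$ so that every tuple which agrees with $\bar g$ on $Y$ lies in $U$, and every isometry which preserves each ball $B(y,\delta)$, $y\in Y$, lies in $W_m$. Lemma \ref{le:Hr}, applied to $Y\cup\bigcup_ig_iY$, gives a tuple $\bar f\in U$ which preserves a finite set $Z\supseteq Y$. Let $\cA=\{B(z,\delta):z\in Z\}$. By Lemmas \ref{le:zero} and \ref{le:one}, $H=(G_\cA)^0$ is a full, extremal, open subgroup of $W_m$, normalized by each $f_i$. By Lemma \ref{le:am}, the open set $f_1H\times\dots\times f_nH$, which meets $U$, has a comeager subset of tuples whose $H$-orbit is dense in it. As $U$ was arbitrary, the assertion follows.

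So some $\bar g\in V^n$ has a somewhere dense $W_m$-orbit for every $m$. Its $V$-orbit is non-meager. Indeed, if that orbit were covered by countably many closed nowhere dense sets, then by the Baire category theorem some coset $vW_m$ would send $\bar g$ into just one of them, and the $W_m$-orbit would be nowhere dense. By Theorem \ref{th:open}, $V$ is full. By Lemma \ref{le:am}, it acts topologically transitively on $V^n$, so a non-meager orbit is comeager.
\end{proof}

\begin{lemma}\label{le:wild}
If $X$ is not tame, then some open subgroup of $G$ has a continuous homomorphism onto $\ZZ_2^\NN$, and every conjugacy class of $G$ is meager.
\end{lemma}

\begin{proof}
Let $B$ be a ball with $\cF(G_B)$ infinite. The first assertion is Lemma \ref{le:sign} for $H=V=G_B$.

By Lemma \ref{le:Hr}, the open set of all $g\in G$ for which $\cA=\{g^iB:i\in\ZZ\}$ is finite is dense. It therefore suffices to show that the class of such a $g$ is meager. Let $V\ni g$ be the setwise stabilizer of $\cA$. The group $G_\cA\leq G_B$ has finite index in $V$, so the members of $\cF(G_B)$ have finite $V$-orbits. Lemma \ref{le:sign} gives a continuous homomorphism of $V$ onto $\ZZ_2^\NN$. The $V$-conjugacy class of $g$ lies in one of its fibers, and so is nowhere dense. The $G$-conjugacy class of $g$ is a union of countably many conjugates of that set.
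\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be a Polish ultrametric space, and let $G=\Iso(X)$. The following are equivalent:
\begin{enumerate}
\item $X$ is tame;
\item every open subgroup of $G$ has an open subgroup of finite index with ample generics;
\item $G$ has a non-meager conjugacy class;
\item $G$ has automatic continuity;
\item $G$ has the small index property;
\item every subgroup of $G$ of index less than $2^{\aleph_0}$ lies between the pointwise and the setwise stabilizer of a finite family of balls;
\item no open subgroup of $G$ is the union of a countable chain of non-open subgroups;
\item every subgroup of $G$ of countable index has only finitely many subgroups of index two;
\item no open subgroup of $G$ has a continuous homomorphism onto $\ZZ_2^\NN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $V$ be open. Take $\cA$ as in Theorem \ref{th:open}. By Lemmas \ref{le:zero}, \ref{le:one} and \ref{le:tame}, the group $(G_\cA)^0$ witnesses (2). Points (5) and (6) are equivalent by Theorem \ref{th:open}.

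Assume (2). Then (3) is clear, and (4), (5), (7) follow from the theorem of Kechris and Rosendal. By (5), a subgroup $V$ of countable index is open, and so are its subgroups of index two. A group with a dense conjugacy class has no proper open subgroup of finite index. So all subgroups of index two in $V$ contain the subgroup of finite index given by (2), and (8) follows.

The vector space $\ZZ_2^\NN$ has infinitely many subgroups of index two, and some of them are not open. It is also the union of a countable chain of subgroups of infinite index. Taking preimages, we see that the failure of (9) implies the failure of (5), (7) and (8). It also implies the failure of (4), because the action of $G$ on the cosets of a non-open subgroup of countable index is a discontinuous homomorphism into $S_\infty$. Finally, each of (3) and (9) implies (1) by Lemma \ref{le:wild}.
\end{proof}

In particular, tameness is equivalent to the first alternative of the dichotomy in \cite{Ma2}.

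\begin{theorem}\label{th:which}
Let $X$ be a Polish ultrametric space, and let $V$ be an open subgroup of $G=\Iso(X)$.
\begin{enumerate}
\item $V$ has a dense conjugacy class if and only if it has a dense orbit in $V^n$ for every $n$, if and only if it is extremal.
\item $V$ has a comeager conjugacy class if and only if it has ample generics, if and only if it is extremal and $X$ is tame.
\item $G$ has ample generics if and only if it has the small index property and no subgroup of index two.
\end{enumerate}
\end{theorem}

\begin{proof}
A group with a dense conjugacy class has no proper open subgroup of finite index, so it is extremal. The rest of Point (1) follows from Theorem \ref{th:open} and Lemma \ref{le:am}. If $V$ has a comeager conjugacy class, then it is extremal by Point (1), and $X$ is tame by Lemma \ref{le:wild}. Together with Lemma \ref{le:tame}, this proves Point (2).

If $G$ has ample generics, then a subgroup of index two would be open, which is impossible. Conversely, the small index property makes $X$ tame. If $G$ had a component of finite type, the sign of the permutation of its cells would give a subgroup of index two. So Point (3) follows from Point (2).
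\end{proof}

\section{Applications of Theorems \ref{th:main} and \ref{th:which}}

Let $R\subseteq(0,\infty)$ be countable and non-empty. The \emph{$n$-Urysohn space} $X^n_R$ consists of all $x\in\{0,\dots,n-1\}^R$ whose support has finitely many elements above each $\delta>0$. The distance between distinct points is $\max\{r:x(r)\neq y(r)\}$. It is shown in \cite{Ma2} that $\Iso(X^2_R)$ has ample generics when $R$ is the set of positive rationals. Call $r\in R$ a \emph{successor} if it has an immediate predecessor in $R$.

\begin{corollary}\label{co:Ur}
The space $X^2_R$ is tame if and only if only finitely many successors lie above each $\delta>0$, and $R$ contains no infinite decreasing sequence of consecutive elements. Its isometry group has ample generics if and only if, in addition, $R$ has no largest element.
\end{corollary}

\begin{proof}
Each ball is isometric to $X^2_I$ for an initial segment $I$ of $R$. Each sphere of radius $r\in R$ is such a ball, with $I=R\cap(0,r)$. The group $\Iso(X^2_I)$ is transitive. The halves of its swaps are the balls $B(x,r)$ with $r\in I$, and such a ball has a finite orbit exactly when $I\cap[r,\infty)$ is finite. So $\cF(\Iso(X^2_I))$ is non-empty if and only if $I$ has a largest element. It is infinite if and only if this element starts an infinite decreasing sequence of consecutive elements.

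Now $G_B$ is the product of $\Iso(B)$ and the isometry groups of the spheres around $B$, and $\cF(G_B)$ is the disjoint union of the families $\cF$ of these factors. This gives the first statement. The second follows from Theorem \ref{th:which}.
\end{proof}

A group $K$ has \emph{uncountable cofinality} if it is not the union of a countable chain of proper subgroups. It has \emph{uncountable strong cofinality} if, whenever it is the union of subsets $K_0\subseteq K_1\subseteq\dots$, we have $K=K_m^l$ for some $m,l$. For rooted trees, where components of limit type play no role, the next result is in \cite{Ma1}.

\begin{corollary}\label{co:cof}
The group $G$ has uncountable cofinality if and only if it has uncountable strong cofinality, if and only if $\cF(G)$ is finite and $G^0$ has no component of limit type.
\end{corollary}

\begin{proof}
Under the last condition, $G^0$ is a product of countably many unrestricted wreath products $K_i\wr S_\infty$. Every such product has uncountable strong cofinality \cite[Section 3]{Ma1}, and this property passes to the finite extension $G$.

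If $\cF(G)$ is infinite, then $G$ maps onto $\ZZ_2^\NN$ by Lemma \ref{le:sign}, so it has countable cofinality. Suppose that $\cF(G)$ is finite and $B(x,\rho)$ is a component of $G^0$ of limit type. Let $k_1,\dots,k_m$ represent the cosets of $G^0$ in $G$, and let $G_r$ be the setwise stabilizer of $\bigcup_iB(k_ix,r)$, for $r<\rho$. These groups increase with $r$. They exhaust $G$, because $gk_i\in k_jG^0$ implies $d(gk_ix,k_jx)<\rho$. They are proper, because $G^0x$ meets infinitely many balls $B(y,r)$.
\end{proof}

\section{Uniqueness of the Polish group topology}

We first find out which full groups have a subgroup of index two. Call a module a \emph{block} if it is a component of a full group. Equivalently, it is its own only component. We assign ordinal ranks to some blocks by recursion. Blocks of finite type have rank $0$. A block $B(x,\rho)$ of limit type has rank at most $\alpha$ if there are $r<\rho$, arbitrarily close to $\rho$, such that the sphere $S(x,r)$ has a component of rank less than $\alpha$. This does not depend on the center $x$.

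A block is \emph{odd} if it has a rank. Blocks of trivial or infinite type are never odd. A module, or a full group, is \emph{even} if it has no odd component. Note that if $B(x,\rho)$ is an even block of limit type, then all non-empty spheres $S(x,r)$ with $r<\rho$ close enough to $\rho$ are even.

\begin{lemma}\label{le:even}
Every element of an even full group is a product of twelve squares in that group.
\end{lemma}

\begin{proof}
It suffices to treat $\Iso(Y)$ for an even block $Y$. We start with two observations.

If $W$ is a block of infinite type, then $\Iso(W)\cong K^\ZZ\rtimes\Sym(\ZZ)$, where $K$ is the isometry group of a cell. Each element of $K^\ZZ$ is a commutator with the shift, and each element of $\Sym(\ZZ)$ is a commutator by Ore's theorem \cite{Or}. As $aba^{-1}b^{-1}=a^2(a^{-1}b)^2b^{-2}$, each element of $\Iso(W)$ is a product of six squares.

If $t$ is a swap of $C,C'$, and $f$ preserves $C$ and commutes with $t$, then $f|_{C\cup C'}=(f|_C\,t)^2$.

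Hence $f\in\Iso(Y)$ is a product of six squares, provided that there is a disjoint family of $f$-invariant modules of these two kinds such that each point of a dense subset of $Y$ lies in one of them or is fixed by $f$. Given $g\in\Iso(Y)$, we will find $p\in\Iso(Y)$ such that both $p$ and $gp$ have this property. This proves the lemma, as $g=(gp)p^{-1}$.

A \emph{stage} of the construction consists of $p\in\Iso(Y)$ together with
\begin{enumerate}[(a)]
\item a partition $\cP$ of $Y$ into even blocks, each invariant under $g$ and $p$;
\item a finite group $\Gamma\leq\Iso(Y)$ permuting $\cP$, such that an element of $\Gamma$ which preserves a member of $\cP$ fixes it pointwise;
\item for $j=0,1$, a set $\cW_j\subseteq\Gamma$ of swaps with pairwise disjoint supports, which commute with $g^jp$, and whose halves are unions of members of $\cP$.
\end{enumerate}
We begin with $p=1$, $\cP=\{Y\}$, $\Gamma=\{1\}$ and $\cW_0=\cW_1=\emptyset$.

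\medskip

\emph{Claim.} Let a stage, $j\in\{0,1\}$, $x\in Y$ and a finite set $F\subseteq Y$ be given. There is a new stage at which $x$ lies in the support of a member of $\cW_j$, or in a member of $\cP$ of trivial or infinite type. It is obtained by subdividing blocks of limit type, enlarging $\Gamma$ and $\cW_j$, and changing $p$ without changing $p$ or $p^{-1}$ on $F$.

\medskip

\emph{Proof of the claim.} We may assume that $x$ lies in a block $M=B(x,\rho)\in\cP$ of limit type which is disjoint from the supports of the members of $\cW_j$. Choose $r<\rho$ of the form $d(x,hx)$, $h\in\Iso(M)$, so large that all non-empty spheres $S(x,s)$ with $r\leq s<\rho$ are even, and that $C=B(x,r)$ contains the finite set
\[ \{u^{-1}gux,\ u^{-1}pux: u\in\Gamma\}\ \cup\ \bigl(M\cap\Gamma(F\cup p^{-1}F)\bigr). \]
Then, for each $u\in\Gamma$, both $g$ and $p$ preserve $uC$ and the spheres $uS(x,s)$, $r\leq s<\rho$. So they preserve the components of these sets. By the choice of $r$, the ball $C$ has an isometric sibling. Since $S(x,r)$ has no component of finite type, $C$ has either infinitely many isometric siblings or exactly one.

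\emph{Case 1:} there are infinitely many. Together with $C$, they form a block $W\ni x$ of infinite type. Subdivide $M$ into $W$ and those components of the spheres $S(x,s)$, $r\leq s<\rho$, which are disjoint from $W$. Transport this subdivision to each $uM$, $u\in\Gamma$. This is well defined by (b). No other change is needed.

\emph{Case 2:} there is exactly one, say $C'$. Let $t$ be a swap of $C,C'$. The components of $C'$ are components of $S(x,r)$, so $C'$ is even, and hence so is $C$. Subdivide $M$ into the components of $C$ and of the spheres $S(x,s)$, $r\leq s<\rho$. Transport this subdivision to each $uM$. Put $f=g^jp$ and
\[ q_0=(f|_{C'})^{-1}\,t\,(f|_C)\,t\in\Iso(C'). \]
Let $q$ act on $uM$ as $uq_0u^{-1}$, for $u\in\Gamma$, and as the identity elsewhere. By (b), $q$ is well defined and commutes with $\Gamma$. It preserves the new blocks, and it fixes $F\cup p^{-1}F$ pointwise. Replace $p$ by $pq$ and $\Gamma$ by $\langle\Gamma,t\rangle$, and add $t$ to $\cW_j$.

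Point (a) is clear. The old swaps satisfy (c) because $q$ commutes with them, and $t$ commutes with $fq$ by the choice of $q_0$. The $\Gamma$-conjugates of $t$ have disjoint supports, one in each block $uM$. They generate a finite group $T$, and $\langle\Gamma,t\rangle=T\Gamma$ permutes the new blocks. Suppose that $vu$, with $v\in T$ and $u\in\Gamma$, preserves a new block $N$. Then $u$ preserves the old block containing $N$, and so fixes it pointwise. Also $v$ either fixes $N$ pointwise or moves it off itself. So (b) holds, and the claim is proved.

\medskip

Let $(x_i)$ be dense in $Y$. Apply the claim to all pairs $(j,x_i)$ in turn, with $F=\{x_0,\dots,x_k\}$ at the $k$-th step. The successive values of $p$ converge to some $p\in\Iso(Y)$. The isometry $g^jp$ preserves the blocks of all stages, and commutes with every swap that was put into $\cW_j$. Blocks of infinite type are never subdivided. So the supports of these swaps, together with the blocks of infinite type not contained in them, form a disjoint family. Each $x_i$ lies in a member of this family or is fixed by $g^jp$, as required.
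\end{proof}

A ball is \emph{rigid} if its isometry group is trivial. A \emph{twin} is a set $P=C\cup C'$, where $C$ is a rigid ball and $C'$ is its only isometric sibling. Then $\Iso(P)=\{1,t_P\}$ for a swap $t_P$, and $G_P$ is the stabilizer of the ball $\bar B(x,\diam P)$, $x\in P$.

In the next two lemmas, $\Omega$ is either empty or the $G$-orbit of a twin $P$. Distinct members of $\Omega$ are at distance greater than $\diam P$. Put
\[ A=\prod_{Q\in\Omega}\Iso(Q). \]
This is an abelian normal subgroup of $G$. If $a\in A$ preserves a module $Y$, then $a|_Y\in A$ by \eqref{eq:mod}. Moreover, $A$ preserves every ball which is not contained in a half of some $t_Q$, $Q\in\Omega$. As these halves are rigid,
\begin{equation}\label{eq:A}
\begin{array}{l}
A\text{ preserves every non-rigid ball, and the halves}\\
\text{of every swap other than the }t_Q,\ Q\in\Omega.
\end{array}
\end{equation}

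\begin{lemma}\label{le:twin}
Any two members of $\Omega$ contained in a module $Y$ lie in one $\Iso(Y)$-orbit. For every $x\in X$, at most two spheres centered at $x$ have a component which belongs to $\Omega$.
\end{lemma}

\begin{proof}
If $Q\neq gQ$ lie in $Y$ and $y\in Q$, then the swap defined by $g$ on $B(y,d(y,gy))$ is supported in $Y$ and takes $Q$ to $gQ$.

Suppose that $r_0<r_1<r_2$, and that $Q_i\in\Omega$ is a component of $S(x,r_i)$ for $i=0,1,2$. Choose $g$ with $gQ_0=Q_2$. The ball $gB(x,r_2)$ meets $S(x,r_2)$, so it is contained in it. Thus $S(x,r_2)$ contains the distinct members $Q_2$ and $gQ_1$ of $\Omega$. By the first statement, $Q_2$ is not invariant under $\Iso(S(x,r_2))$, a contradiction.
\end{proof}

\begin{lemma}\label{le:odd}
For every odd block $M\notin\Omega$ there is a surjective homomorphism $\phi\colon\Iso(M)\to\ZZ_2$ which vanishes on $A\cap\Iso(M)$. If $M$ is of limit type, then $\phi$ can be chosen discontinuous.
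\end{lemma}

\begin{proof}
We use induction on the rank. If $M$ is of finite type, take the sign of the permutation of its cells. Since $M\notin\Omega$, this sign vanishes on $A\cap\Iso(M)$ by \eqref{eq:A}.

Let $M=B(x,\rho)$ be of limit type. By Lemma \ref{le:twin}, there are $r_k\nearrow\rho$ and components $M_k\notin\Omega$ of $S(x,r_k)$ of smaller rank. Let $\phi_k$ be the corresponding homomorphisms. Each $g\in\Iso(M)$ preserves $M_k$ as soon as $r_k>d(x,gx)$. So, for a non-principal ultrafilter $\mathcal U$ on $\NN$, the formula
\[ \phi(g)=\lim_{k\to\mathcal U}\phi_k(g|_{M_k}) \]
defines a homomorphism, which vanishes on $A\cap\Iso(M)$. Choose $g_k\in\Iso(M_k)$ with $\phi_k(g_k)=1$. The products $\prod_{k\geq m}g_k$ tend to the identity as $m\to\infty$, while $\phi$ is non-zero on all of them.
\end{proof}

Lemma \ref{le:even}, and Lemma \ref{le:odd} with $\Omega=\emptyset$, give the following.

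\begin{theorem}\label{th:two}
A full group, and in particular $\Iso(X)$, has no subgroup of index two if and only if it is even.
\end{theorem}

We can now prove the main result of this section. The use of centralizers in the last part of the proof is a classical device, see for example \cite{Ka}.

\begin{theorem}\label{th:unique}
Let $X$ be a Polish ultrametric space, and let $G=\Iso(X)$. The following are equivalent:
\begin{enumerate}
\item $G$ has a unique Polish group topology;
\item every automorphism of $G$ is continuous;
\item for every twin $P$, the family $\cF(G_P)$ is finite and $(G_P)^0$ is even;
\item for every twin $P$, the group $G_P$ has only finitely many subgroups of index two.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Under (3), Lemma \ref{le:even} shows that every subgroup of index two in $G_P$ contains $(G_P)^0$, so (4) holds.

\medskip

We show that (2) implies (3). Suppose that (3) fails for a twin $P$, and let $\Omega=GP$. Note that $A\leq G_P$. We first find a discontinuous homomorphism $\psi\colon G_P\to\ZZ_2$ which vanishes on $A$.

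\emph{Case 1:} $\cF(G_P)$ is infinite. Let $\cS$ consist of those members of $\cF(G_P)$ which are not halves of any $t_Q$, $Q\in\Omega$. We check that $\cS$ is infinite. Otherwise the set $\Omega'$ of members of $\Omega$ with finite $G_P$-orbit is infinite. Fix $x\in P$. Each $Q\in\Omega'\setminus\{P\}$ lies in a sphere $S(x,s)$ with $s>\diam P$, and $G_P$ acts on this sphere as its whole isometry group. By Lemma \ref{le:twin}, each sphere contains only finitely many members of $\Omega'$, so infinitely many spheres contain one. The component of $S(x,s)$ containing such a $Q$ is of finite type, because the halves of $t_Q$ have a finite non-trivial orbit. So this component is either $Q$, or has its cells in $\cS$. By Lemma \ref{le:twin}, the former happens for at most two spheres. Hence $\cS$ is infinite after all.

Lemma \ref{le:sign}, applied to $\cS$ and $H=V=G_P$, gives a continuous homomorphism of $G_P$ onto $\ZZ_2^\NN$. It vanishes on $A$ by \eqref{eq:A}. Let $\psi$ be its composition with a discontinuous homomorphism $\ZZ_2^\NN\to\ZZ_2$.

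\emph{Case 2:} $\cF(G_P)$ is finite, and $(G_P)^0$ has an odd component $M$. Since $(G_P)^0$ is extremal, $M$ is of limit type. Take a discontinuous $\phi$ as in Lemma \ref{le:odd}. The $G_P$-orbit of $M$ consists of finitely many disjoint balls $k_1M,\dots,k_mM$, where $k_i\in G_P$ and $k_1=1$. For $g\in G_P$, define $g(i)$ by $gk_iM=k_{g(i)}M$, and put
\[ \psi(g)=\sum_{i=1}^m\phi\bigl((k_{g(i)}^{-1}gk_i)|_M\bigr). \]
This is a homomorphism. It extends $\phi$, so it is discontinuous. By \eqref{eq:A}, $A$ preserves each $k_iM$. As $A$ is normal in $G$, it follows that $\psi$ vanishes on $A$.

We now use the cocycle induced from $\psi$. For $Q\in\Omega$ choose $l_Q\in G$ with $l_QP=Q$ and $l_P=1$, and define $c\colon G\to A$ by
\[ c(g)=\prod_{Q\in\Omega}t_Q^{\,e(g,Q)},\qquad e(g,Q)=\psi\bigl(l_Q^{-1}\,g\,l_{g^{-1}Q}\bigr). \]
We have $e(gh,Q)=e(g,Q)+e(h,g^{-1}Q)$ and $gt_Qg^{-1}=t_{gQ}$. Therefore $c(gh)=c(g)\,g\,c(h)\,g^{-1}$, and $\alpha(g)=c(g)g$ is an endomorphism of $G$. Since $\psi$ vanishes on $A$, we have $c(a)=1$ for $a\in A$. Hence $\alpha^2(g)=c(g)^2g=g$, and $\alpha$ is an automorphism. For $g\in G_P$, the isometry $\alpha(g)g^{-1}$ acts on $P$ as $t_P^{\psi(g)}$. So $\alpha$ is discontinuous.

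\medskip

It remains to show that (4) implies (1). Let $\sigma$ be a Polish group topology on $G$. It suffices to show that $G_B$ is $\sigma$-open for every ball $B$, since the identity map from $(G,\sigma)$ to $G$ is then a continuous isomorphism of Polish groups. As $G_B$ has countable index, it is enough that $G_B$ be $\sigma$-closed, or contain a $\sigma$-analytic subgroup of countable index.

Suppose first that $L=\Iso(B)$ is non-trivial. Its centralizer $Z$ in $G$ is $\sigma$-closed. It preserves the support of each element of $L$, so $Z\leq G_B$. If $L$ is abelian, then $Z=G_B$. If $L$ is not abelian, then $G_B$ is the normalizer of $Z$. Indeed, $G_B$ normalizes $L$, and hence $Z$. And if $gB\neq B$, then $gLg^{-1}$ is contained in $Z$, but not in its own centralizer $gZg^{-1}$. In both cases $G_B$ is $\sigma$-closed.

Now let $B$ be rigid. The intersection $N$ of the groups $G_D$, over all non-rigid balls $D\supseteq B$, is $\sigma$-closed and contains $G_B$. If $N=G_B$, we are done. Otherwise pick $g\in N\setminus G_B$ and $x\in B$, and let $r=d(x,gx)$ and $C=B(x,r)$. The ball $C$ contains $B$ and is moved by $g$, so it is rigid. Thus $G_C\leq G_B$, and it suffices to show that $G_C$ is $\sigma$-open.

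If $C$ has two isometric siblings $C',C''$, consider the common centralizer of the swap of $C,C'$ and the swap of $C,C''$. It is $\sigma$-closed, and it lies between $G_{\{C,C',C''\}}$ and $G_C$, so we are done. Otherwise $P=C\cup gC$ is a twin. The group $G_P$ is the stabilizer of the non-rigid ball $\bar B(x,r)$, so it is $\sigma$-open. The subgroup generated by its squares is therefore $\sigma$-analytic. This subgroup is contained in $G_C$, and it has finite index in $G_P$ by (4). So $G_C$ is $\sigma$-open.
\end{proof}

\begin{corollary}
For $n\geq 3$, the group $\Iso(X^n_R)$ has a unique Polish group topology. The group $\Iso(X^2_R)$ has a unique Polish group topology if and only if $R$ has no least element or only finitely many successors.
\end{corollary}

\begin{proof}
There are no twins unless $n=2$ and $R$ has a least element $r_0$. In that case $P=\bar B(x,r_0)$ is a twin. If $R$ has infinitely many successors, then $\cF(G_P)$ is infinite, by the proof of Corollary \ref{co:Ur}. Otherwise $X^2_R$ is tame, and the theorem of Kechris and Rosendal applies.
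\end{proof}

For example, if $R=\{1/k:k\geq1\}$, then $\Iso(X^2_R)$ has a unique Polish group topology but not the small index property. If $R=\{1,2,\dots\}$, then $\Iso(X^2_R)$ has a discontinuous automorphism, although it has a dense conjugacy class.

Finally, evenness cannot be omitted from Theorem \ref{th:unique}. Let $R=\mathbb Q\cap(0,1)$, and let $X$ be obtained from $X^3_R$ by adding two points at distance $1$ from each other and at distance $2$ from the rest. These points form the only twin $P$, and $\cF(G_P)$ has just two members. However, every non-empty sphere in $X^3_R$ is a block of finite type, so $X^3_R$ is an odd block of rank $1$. Thus $\Iso(X)=\ZZ_2\times\Iso(X^3_R)$ has more than one Polish group topology, although each factor has only one.

\end{document}
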